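\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb,esint}
\numberwithin{equation}{section}

\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\H{\mathcal{H}}
\def\J{\mathcal{J}}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[Isoperimetric sets with double density]{A short proof of the existence of isoperimetric sets with double density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pratelli and Saracco on the existence of isoperimetric sets in $\R^n$ when volume and perimeter are weighted by two densities having a limit at infinity. The volume lost by a minimising sequence is always put back as a round ball, whose centre is found by a single weighted average. The same argument covers convergence from below and from above, and in the second case it needs a weaker non-summability assumption.
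\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$. A \emph{double density} on $\R^n$ is a pair of lower semicontinuous, locally integrable functions $f:\R^n\to(0,+\infty)$ and $h:\R^n\times\S^{n-1}\to(0,+\infty)$. It assigns to a Borel set $E$ the volume and the perimeter
\begin{align*}
|E|_f:=\int_E f(x)\,dx\,, && P_h(E):=\int_{\partial^*E}h(x,\nu_E(x))\,d\H^{n-1}(x)\,.
\end{align*}
Here $\nu_E$ is the outer normal to the reduced boundary $\partial^*E$, and $P_h(E)=+\infty$ if $E$ does not have locally finite perimeter; this is the setting of~\cite{PS,PS2}. An \emph{isoperimetric set} of volume $V$ is a minimiser for
\[
\J(V):=\inf\big\{P_h(E):\,|E|_f=V\big\}\,.
\]
As in~\cite{PS}, the starting point is the lower semicontinuity of the perimeter,
\begin{equation}\label{lsc}
P_h(E)\leq\liminf_{j\to\infty}P_h(E_j)\qquad\hbox{whenever $E_j\to E$ in $L^1_{\rm loc}(\R^n)$}\,,
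\end{equation}
on which we comment below. The obstacle to existence is then that a minimising sequence may lose volume at infinity.

For a single density $h=f$ with a positive limit at infinity, Morgan and Pratelli~\cite{MP} recovered the lost volume by means of a distant ball. They found a suitable ball under additional hypotheses, such as slow convergence of $f$ or an averaging condition weaker than superharmonicity. De~Philippis, Franzina and Pratelli~\cite{DFP}, using deformed balls, proved that it suffices for $f$ to converge from below, in the following sense.

\begin{defin}
A function $g:\R^n\to\R$ which tends to $1$ at infinity is said to do so \emph{from below} if $g\leq1$ outside a bounded set, and \emph{from above} if $g\geq1$ outside a bounded set.
\end{defin}

The result of~\cite{DFP} was extended to double densities by Pratelli and Saracco~\cite[Theorem~A]{PS}, and our aim is to give a simpler proof of their theorem. To state it, put
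\begin{align*}
h^+(x):=\sup_{\nu\in\S^{n-1}}h(x,\nu)\,, && \tilde f:=|f-1|\,, && \tilde h:=|h^+-1|\,.
\end{align*}

\begin{thmA}
Let $(f,h)$ be a double density for which~\eqref{lsc} holds, and let $f(x)\to1$ and $h(x,\nu)\to1$ as $|x|\to\infty$, uniformly in $\nu$. Suppose that one of the following conditions is satisfied:
\begin{itemize}
\item[(i)] $f$ and $h^+$ tend to $1$ from below, and $\tilde f\leq C\tilde h$ outside a bounded set for some $0<C<\frac n{n-1}$;
\item[(ii)] $f$ and $h^+$ tend to $1$ from above, $\tilde f\geq C\tilde h$ outside a bounded set for some $C>\frac n{n-1}$, and $\tilde f\notin L^1(\R^n)$.
\end{itemize}
Then $\J(V)$ is attained for every $V>0$.
\end{thmA}

This wording differs from that of~\cite{PS} in two respects. First, in case~(ii) it is assumed there that $\int_R^\infty\tilde h_r(t)\,dt=+\infty$ for all large $R$, where $\tilde h_r(t)$ is the mean of $\tilde h$ on the sphere $\{|x|=t\}$. That assumption implies ours, since for large $R$
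\[
\int_{\{|x|>R\}}\tilde f\,dx\geq\int_{\{|x|>R\}}\tilde h\,dx=n\omega_n\int_R^\infty t^{n-1}\tilde h_r(t)\,dt\,,
\]
$\omega_n$ being the Lebesgue measure of the unit ball. The converse fails, for instance if $h=1+(1+|x|)^{-2}$ and $f=1+3(1+|x|)^{-2}$. Some condition of this kind is necessary, by~\cite[Section~4]{PS}.

Second, we list~\eqref{lsc} explicitly. The proof in~\cite{PS} uses it too (see formula~(2.1) there), regarding it as a consequence of the lower semicontinuity of $h$. It is indeed such a consequence when the positively $1$-homogeneous extension of $h(x,\cdot)$ is convex for every $x$, in particular when $h$ does not depend on $\nu$: this is Reshetnyak's theorem~\cite[Theorem~2.38]{AFP}. For a general $h$, however, \eqref{lsc} has to be read as part of the hypotheses, because we shall see that the theorem is false without it.

The overall scheme of our proof is that of~\cite{MP,DFP,PS}. The simplification is mostly in the central step, where one needs a distant set of prescribed volume whose perimeter does not exceed the Euclidean optimum. In~\cite{DFP,PS} one first selects a good ball of fixed radius, by passing to radial averages and integrating over the distance from the origin. This ball has the wrong volume, so it is elongated or cut down to a lens; to control the new boundary one descends by induction from $\S^{n-1}$ to a great circle, and changes variables along that circle. The two cases require separate constructions. We retain the ideas of integrating over positions and of changing variables, but we fix the volume \emph{first}, taking around each point $x$ the ball of exactly the required volume. However rough $f$ is, the radius of this ball is a Lipschitz function of $x$ with small constant. One integration in $x$ then shows that one of these balls has small enough perimeter, and nothing is left to correct.

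The paper is arranged as follows. Section~\ref{sec:prelim} deals with the loss of volume at infinity, and Section~\ref{sec:proof} contains the choice of the ball and the proof of Theorem~A. We use only basic facts on sets of finite perimeter and the Euclidean isoperimetric inequality. Section~\ref{sec:counter}, which is independent of the proof, shows that~\eqref{lsc} cannot be omitted.

\section{Preliminary properties\label{sec:prelim}}

In this section $(f,h)$ is any double density which satisfies~\eqref{lsc} and tends to $1$ at infinity. We write $B_r(x)$ for the open ball of centre $x$ and radius $r$, $B_r=B_r(0)$, and $|\cdot|$ for the Lebesgue measure. The Euclidean isoperimetric profile is the concave function
\[
I(m):=n\omega_n^{\frac1n}m^{\frac{n-1}n}\,.
\]
The two lemmas below condense what we need of the arguments in~\cite[Section~2]{DFP} and~\cite[Section~2]{PS}. In particular, Step~2 of Lemma~\ref{lem:bounded} is a variant of a boundedness argument which~\cite{DFP} attributes to Morgan.

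\begin{lem}\label{lem:cut}
There are $t_0>0$ and a function $\gamma$, with $\gamma(t)\to1$ as $t\to\infty$, such that the following holds. If $|E|_f$ and $P_h(E)$ are finite and $v(t):=|E\setminus B_t|_f$, then
\begin{equation}\label{cut}
P_h(E)\geq P_h(E\cap B_t)+\gamma(t)I(v(t))-3|v'(t)|\qquad\hbox{for a.e. $t>t_0$}\,.
\end{equation}
\end{lem}
\begin{proof}
Choose $t_0$ so that $\frac12\leq f\leq2$ and $2h^+\leq3f$ outside $B_{t_0}$. The function $v$ is absolutely continuous, with $|v'(t)|=\int_{E\cap\partial B_t}f\,d\H^{n-1}$ almost everywhere. For a.e. $t$, cutting $E$ along $\partial B_t$ divides $\partial^*E$ between the two pieces and adds the slice $E\cap\partial B_t$ to the boundary of each, see~\cite[Lemma~15.12 and Theorem~16.3]{Mag}. Thus, for a.e. $t>t_0$,
\[
P_h(E\cap B_t)+P_h(E\setminus B_t)\leq P_h(E)+2\int_{E\cap\partial B_t}h^+\,d\H^{n-1}\leq P_h(E)+3|v'(t)|\,.
\]
Moreover, the Euclidean isoperimetric inequality gives $P_h(E\setminus B_t)\geq\gamma(t)I(v(t))$ with
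\[
\gamma(t):=\Big(\inf_{|x|\geq t,\ \nu\in\S^{n-1}}h(x,\nu)\Big)\Big(\sup_{|x|\geq t}f(x)\Big)^{-\frac{n-1}n}\,.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:bounded}
Let $V>0$. If $\J(V)$ is not attained, then there is a bounded set $G$ such that
\begin{align}\label{goodG}
|G|_f<V\,, && P_h(G)+I(V-|G|_f)\leq\J(V)\,.
\end{align}
\end{lem}
\begin{proof}
We apply~\eqref{cut} first to a minimising sequence, and then to its limit.
\step{1}{A possibly unbounded set satisfying~\eqref{goodG}.}
A distant ball of volume $V$ shows that $\J(V)<+\infty$. Let $\{E_j\}$ be a minimising sequence. Since $h$ is positive, lower semicontinuous and tends to $1$, we have $\inf h>0$, so the Euclidean perimeters of the $E_j$ are bounded. Passing to a subsequence, we can suppose that $E_j\to E$ in $L^1_{\rm loc}$ and, $f$ being locally integrable, that $|(E_j\triangle E)\cap B_{2j}|_f\to0$. By Fatou's lemma, $m:=V-|E|_f\geq0$.

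Let $v_j(t):=|E_j\setminus B_t|_f$. As $\int_j^{2j}|v_j'|\leq V$, for large $j$ there is $t_j\in(j,2j)$ at which $|v_j'(t_j)|\leq V/j$ and~\eqref{cut} holds for $E_j$. Then $E_j\cap B_{t_j}\to E$ in $L^1_{\rm loc}$ and $v_j(t_j)\to m$. Letting $j\to\infty$ in~\eqref{cut} and using~\eqref{lsc}, we get
\begin{equation}\label{lower}
P_h(E)+I(m)\leq\J(V)\,.
\end{equation}
In particular $m>0$, since otherwise $E$ would attain $\J(V)$.

\step{2}{Truncation.}
Let $v(t):=|E\setminus B_t|_f$. If $v(t)=0$ for some $t$, take $G=E\cap B_t$. Otherwise $|v'|/I(v)$ is integrable on $(t_0,+\infty)$, being a constant multiple of the derivative of the bounded monotone function $v^{1/n}$. Hence there is a sequence of radii $t\to\infty$ along which~\eqref{cut} holds and $|v'(t)|/I(v(t))\to0$. Since $v(t)\to0$, also $v(t)/I(v(t))\to0$. For a large radius $t$ in this sequence we have therefore
\[
P_h(E)-P_h(E\cap B_t)\geq\frac12\,I(v(t))\geq I'(m)\,v(t)\geq I(m+v(t))-I(m)\,.
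\]
By~\eqref{lower}, the set $G=E\cap B_t$, for which $V-|G|_f=m+v(t)$, satisfies~\eqref{goodG}.
\end{proof}

\section{Existence of isoperimetric sets\label{sec:proof}}

In view of Lemma~\ref{lem:bounded}, what remains is to place the missing volume far away, at no more than the Euclidean cost. A ball is always enough for this.

\begin{prop}\label{prop:ball}
Under the assumptions of Theorem~A, for every $m>0$ and $R>0$ there is a ball $B\subseteq\R^n\setminus B_R$ with $|B|_f=m$ and $P_h(B)\leq I(m)$.
\end{prop}

Before proving the proposition, we deduce the theorem from it.

\begin{proof}[Proof of Theorem~A]
Suppose that $\J(V)$ is not attained, and let $G$ be given by Lemma~\ref{lem:bounded}. Proposition~\ref{prop:ball} with $m=V-|G|_f$ provides a ball $B$ at positive distance from $G$ such that $|G\cup B|_f=V$ and
\[
P_h(G\cup B)=P_h(G)+P_h(B)\leq P_h(G)+I(m)\leq\J(V)\,.
\]
So $G\cup B$ attains $\J(V)$, a contradiction.
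\end{proof}

In Section~\ref{sec:means} we compare the means of a non-negative function on balls and on spheres of slowly varying radius. In Section~\ref{sec:balls} we apply the comparison to $\tilde f$ and obtain Proposition~\ref{prop:ball}.

\subsection{Means on balls and on spheres\label{sec:means}}

The symbol $\fint$ denotes a mean value; on $\S^{n-1}$ it is taken with respect to $\H^{n-1}$.

\begin{lem}\label{lem:means}
Let $1<q<2$, let $r:\R^n\to[1/q,q]$ be Lipschitz with constant at most $1-1/q$, and let $\varphi:\R^n\to[0,1]$ be a Borel function. Set
\begin{align*}
A(x):=\fint_{B_1}\varphi(x+z)\,dz\,, && S(x):=\fint_{\S^{n-1}}\varphi\big(x+r(x)\theta\big)\,d\theta\,.
\end{align*}
\begin{itemize}
\item[(i)] If $r\geq1$ everywhere, then $A(x)\leq q^4S(x)$ at points $x$ with $|x|$ arbitrarily large.
\item[(ii)] If $\varphi\notin L^1(\R^n)$, then $S(x)\leq q^4A(x)$ at points $x$ with $|x|$ arbitrarily large.
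\end{itemize}
\end{lem}
\begin{proof}
Fix $R>0$. For $\delta>0$ with $e^{2\delta}\leq q$, we define
\begin{align*}
\psi(x):=(|x|-R)^+\,, && w(x):=\psi(x)e^{-\delta|x|}\,, && d\mu_\delta:=\varphi(y)e^{-\delta|y|}\,dy\,.
\end{align*}
The weight $w\geq0$ is integrable, and it is positive exactly on $\{|x|>R\}$. So it suffices to prove, for some $\delta$, that $\int wA\leq q^4\int wS$ in case~(i), and that $\int wS\leq q^4\int wA$ in case~(ii).

\step{1}{Moving the means from $\varphi$ to $\psi$.}
For $\theta\in\S^{n-1}$ let $T_\theta(x):=x+r(x)\theta$. This map is a bi-Lipschitz bijection of $\R^n$. It sends every line parallel to $\theta$ onto itself, with derivative between $1/q$ and $2-1/q\leq q$. Changing variable on each such line, we find for every Borel function $g\geq0$
\begin{equation}\label{change}
q^{-1}\int g\,dy\leq\int g\circ T_\theta\,dx\leq q\int g\,dy\,.
\end{equation}
Consider the following two means of $\psi$, which do not depend on $\delta$:
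\begin{align*}
a(y):=\fint_{B_1}\psi(y-z)\,dz\,, && s(y):=\fint_{\S^{n-1}}\psi\big(T_\theta^{-1}(y)\big)\,d\theta\,.
\end{align*}
The points $y-z$ and $T_\theta^{-1}(y)$ lie within distance $2$ of $y$, so the value of $e^{-\delta|\cdot|}$ at these points differs from $e^{-\delta|y|}$ by a factor in $[1/q,q]$. Hence Fubini's theorem and the substitution $y=x+z$ give
\begin{equation}\label{intA}
q^{-1}\int a\,d\mu_\delta\leq\int wA\,dx\leq q\int a\,d\mu_\delta\,.
\end{equation}
In the same way, taking $g=(w\circ T_\theta^{-1})\,\varphi$ in~\eqref{change} and averaging in $\theta$, we get
\begin{equation}\label{intS}
q^{-2}\int s\,d\mu_\delta\leq\int wS\,dx\leq q^2\int s\,d\mu_\delta\,.
\end{equation}
All the integrals in~\eqref{intA} and~\eqref{intS} are finite, as $\psi$ grows linearly.

\step{2}{Proof of~(i).}
Here we use that $\psi$ is convex. Given $y$ and $\theta$, write $T_\theta^{-1}(y)=y-\rho\theta$ and $T_{-\theta}^{-1}(y)=y+\rho'\theta$. The numbers $\rho,\rho'$ are values of $r$, so they belong to $[1,q]$. For $0\leq t\leq1$, both points $y\pm t\theta$ thus lie on the segment from $y-\rho\theta$ to $y+\rho'\theta$, and adding the two convexity inequalities yields
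\[\begin{split}
\psi(y-t\theta)+\psi(y+t\theta)&\leq\frac{2\rho'}{\rho+\rho'}\,\psi(y-\rho\theta)+\frac{2\rho}{\rho+\rho'}\,\psi(y+\rho'\theta)\\
&\leq q\Big(\psi\big(T_\theta^{-1}(y)\big)+\psi\big(T_{-\theta}^{-1}(y)\big)\Big)\,.
\end{split}\]
Averaging in $\theta$, and in $t$ with respect to $nt^{n-1}\,dt$, we obtain $a\leq qs$. By~\eqref{intA} and~\eqref{intS}, it follows that $\int wA\leq q^4\int wS$.

\step{3}{Proof of~(ii).}
Here we use that $\psi$ is $1$-Lipschitz, so that $a\geq\psi-1$ and $s\leq\psi+2$. The function $qa-s\geq(q-1)\psi-4$ is then bounded below, and it is at least $1$ outside a bounded set. Since $\varphi$ is bounded and $\int\varphi=+\infty$, monotone convergence shows that $\int(qa-s)\,d\mu_\delta\to+\infty$ as $\delta\searrow0$. For small $\delta$ we have therefore $\int s\,d\mu_\delta\leq q\int a\,d\mu_\delta$, and by~\eqref{intA} and~\eqref{intS} it follows that $\int wS\leq q^4\int wA$.
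\end{proof}

\subsection{Balls of prescribed volume\label{sec:balls}}

We treat the two cases of Theorem~A together, setting $\sigma=-1$ in case~(i) and $\sigma=1$ in case~(ii).

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
The assumptions are invariant under dilations of $\R^n$, so we may take $m=\omega_n$, in which case $I(m)=n\omega_n$. Let $\alpha:=\frac{n-1}n$ and $\lambda:=1/C$. By the condition on $C$, we can fix $q\in(1,2)$ so close to $1$ that
\begin{align}\label{choiceq}
\lambda\geq q^5\alpha\quad\hbox{in case~(i)}\,, && q^5\lambda\leq\alpha\quad\hbox{in case~(ii)}\,.
\end{align}
Put $L:=1-1/q$ and $\eps:=4^{-n}L$. Let $\varphi:=\tilde f$ outside $B_R$ and $\varphi:=0$ in $B_R$. After increasing $R$, we have $0\leq\varphi\leq\eps$ and
\begin{align}\label{far}
f=1+\sigma\varphi\,, && h^+=1+\sigma\tilde h\leq1+\sigma\lambda\varphi && \hbox{outside $B_R$}\,.
\end{align}
Since $1/q\leq1+\sigma\varphi\leq q$, for every $x\in\R^n$ there is a unique radius $r(x)$ such that
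\begin{equation}\label{defr}
\int_{B_{r(x)}(x)}(1+\sigma\varphi)\,dy=\omega_n\,,
\end{equation}
and $1/q\leq r(x)\leq q$. Moreover, $r\geq1$ in case~(i) and $r\leq1$ in case~(ii).

\step{1}{The radius is $L$-Lipschitz.}
Let $x,x'\in\R^n$, and write $r=r(x)$ and $r'=r(x')$; both lie in $[1/2,2]$. Subtracting the two identities~\eqref{defr}, we get
\[
n\omega_n2^{1-n}|r-r'|\leq\omega_n\big|r^n-(r')^n\big|\leq\eps\,\big|B_r(x)\triangle B_{r'}(x')\big|\leq\eps\,n\omega_n2^{n-1}\big(|x-x'|+|r-r'|\big)\,.
\]
Thus $|r-r'|\leq\frac L4\big(|x-x'|+|r-r'|\big)$, which implies $|r-r'|\leq L|x-x'|$. Hence Lemma~\ref{lem:means} applies to $q$, $r$ and $\varphi$.

\step{2}{The choice of the centre.}
Let $|x|>R+2$, let $A=A(x)$ and $S=S(x)$ be as in Lemma~\ref{lem:means}, and let $r=r(x)$. The closure of $B:=B_r(x)$ lies outside $B_R$, so $|B|_f=\omega_n$. The integral of $f$ on $B_1(x)$ is $\omega_n(1+\sigma A)$; subtracting it from $|B|_f$ gives
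\[
\kappa\,(r^n-1)=-\sigma A\,,
\]
where $\kappa\in[1/q,q]$ is the mean of $f$ on the annulus between the two balls (and $\kappa=1$ if $r=1$). By concavity, $r^{n-1}=(r^n)^\alpha\leq1+\alpha(r^n-1)$. Together with~\eqref{far}, this yields
\begin{equation}\label{per}
\frac{P_h(B)}{n\omega_n}\leq r^{n-1}(1+\sigma\lambda S)\leq1+\sigma\Big(\lambda r^{n-1}S-\frac{\alpha A}\kappa\Big)\,.
\end{equation}
In case~(i), Lemma~\ref{lem:means} lets us choose $x$ with $A\leq q^4S$. Then, by~\eqref{choiceq} and $r\geq1$,
\[
\lambda r^{n-1}S\geq q^5\alpha S\geq q\alpha A\geq\frac{\alpha A}\kappa\,.
\]
In case~(ii) we have $\varphi\notin L^1(\R^n)$, because $\tilde f$ is integrable on $B_R$ but not on $\R^n$. So we can choose $x$ with $S\leq q^4A$, and then, by~\eqref{choiceq} and $r\leq1$,
\[
\lambda r^{n-1}S\leq q^4\lambda A\leq\frac{\alpha A}q\leq\frac{\alpha A}\kappa\,.
\]
In both cases the last term of~\eqref{per} is non-positive, hence $P_h(B)\leq n\omega_n$.
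\end{proof}

\section{A counterexample without lower semicontinuity\label{sec:counter}}

We finish by showing that~\eqref{lsc} is a necessary part of the statement, both here and in~\cite{PS}. In the plane, let $f\equiv1$ and
\[
h(x,\nu):=\begin{cases}1/8&\hbox{if $|x|\leq1$ and $|x\cdot\nu|\leq1/2$}\,,\\ 1&\hbox{otherwise}\,.\end{cases}
\]
The function $h$ is lower semicontinuous, and it equals $1$ for $|x|>1$. Thus all the assumptions of case~(i) of Theorem~A are met, except possibly~\eqref{lsc}.

\begin{lem}
For these densities, $\J(\pi)$ is not attained.
\end{lem}
\begin{proof}
We show that jagged approximations of the unit disc have less perimeter than the disc, while no other set can be a minimiser.
\step{1}{One has $\J(\pi)\leq\pi/2$.}
Take $k$ equally spaced points $p_1,\dots,p_k$ on $\partial B_1$, and let $E_k$ be the union of the convex hulls of the sets $B_{1/2}\cup\{p_i\}$. Each point of $B_1$ belongs to $E_k$ for all large $k$, so $|E_k|\to\pi$. The boundary of $E_k$ consists of segments of lines tangent to $\partial B_{1/2}$, and possibly of arcs of this circle. Hence $x\cdot\nu=1/2$ and $h=1/8$ almost everywhere on it, and the divergence theorem gives
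\[
P_h(E_k)=\frac14\int_{\partial^*E_k}x\cdot\nu\,d\H^1=\frac{|E_k|}2\leq\frac\pi2\,.
\]
It remains to add a distant disc of area $\pi-|E_k|$ and to let $k\to\infty$.

\step{2}{If $|E|=\pi$, then $P_h(E)>\pi/2$.}
We can suppose that $P_h(E)$ is finite. Let $\ell:=\H^1(\partial^*E\setminus\overline{B_1})$. The Lipschitz field $X(x):=x/\max\{1,|x|^2\}$ satisfies $|X|\leq1$, and its divergence is $2$ in $B_1$ and $0$ outside. Moreover, $X\cdot\nu\leq4h(x,\nu)$ for $|x|\leq1$. By the divergence theorem on $E$,
\[
2|E\cap B_1|\leq4\big(P_h(E)-\ell\big)+\ell\,.
\]
On $\partial^*(E\setminus B_1)\cap\partial B_1$ one has $X\cdot\nu=-1$, so the divergence theorem on $E\setminus B_1$ shows that this set has length at most $\ell$. The Euclidean perimeter of $E\setminus B_1$ is then at most $2\ell$, and the isoperimetric inequality gives $\ell\geq\sqrt{\pi|E\setminus B_1|}\geq|E\setminus B_1|$. Consequently
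\[
P_h(E)\geq\frac12\,|E\cap B_1|+\frac34\,\ell\geq\frac\pi2+\frac14\,|E\setminus B_1|\,.
\]
This proves the claim unless $E=B_1$ up to a null set, and in that case $P_h(E)=2\pi$.
\end{proof}

\end{document}
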